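\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\br}[1]{\left(#1\right)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}

\begin{document}

\title[Correlations of the squares of zeta: a short proof]{A short proof of Kovaleva's theorem on correlations of the squares of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kovaleva's asymptotic formula for the mean value of $|\zeta(1/2+it)\zeta(1/2+it+i\delta)|^2$, which saves a power of $T$ for $\delta\le T^{3/2-\varepsilon}$. Parseval's formula turns the shift into a factor $x^{i\delta}$, after which one second derivative test handles all shifts and all three parts of the spectrum. The resulting error term is slightly smaller than the original one.
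\end{abstract}

\maketitle

\section{Introduction}

The fourth moment of the Riemann zeta function on the critical line is a classical object of analytic number theory. Ingham \cite{In} found its leading term, Heath-Brown \cite{HB} obtained the lower order terms with a power saving, and Conrey \cite{Co} wrote these terms in closed form. The error term $O(T^{2/3+\varepsilon})$ comes from the spectral theory of automorphic forms; see Motohashi \cite{Mo93} and Ivi\'c and Motohashi \cite{IM}.

\subsection{Shifted averages}
Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} conjectured formulas for moments in which each copy of zeta carries its own shift. Bettin \cite{Be} treated the second moment with shifts up to $T^{2-\varepsilon}$, and Chandee \cite{Ch} and Curran \cite{Cu} bounded higher shifted moments under the Riemann Hypothesis. Kovaleva \cite{Ko} evaluated
\[
\mM_4(T;\alpha,\beta)=\int_0^T|\zeta(1/2+it+i\alpha)|^2|\zeta(1/2+it+i\beta)|^2\,dt
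\]
for $\beta-\alpha$ as large as $T^{3/2-\varepsilon}$. Our purpose is to give a simpler proof of that result.

Let $\gamma_0$ be Euler's constant, and put
\[
L(s)=\frac{\zeta^4(1+s)}{\zeta(2+2s)},\qquad
h(z,s)=\frac{e^{2\gamma_0s}}{\zeta(2+2s)}\br{\zeta(1+z+s)\zeta(1-z+s)-\frac{2s\zeta(1+2s)}{s^2-z^2}}.
\]
For $t>0$ and $\delta\ge0$ let $P_\delta(t)=D_\delta(t)+OD_\delta(t)$, where
\begin{align*}
D_\delta(t)&=2\re\sum_{s\in\{0,i\delta\}}\res_s L(s)\frac{(t/2\pi)^s}{s-i\delta},\\
OD_\delta(t)&=\frac{\partial^2}{\partial s_1\partial s_2}\br{h(i\delta,s_1+s_2)\br{\frac t{2\pi}}^{s_1}\br{\frac{t+\delta}{2\pi}}^{s_2}}\bigg|_{s_1=s_2=0}.
\end{align*}

\begin{thm}\label{thm:main}
Let $T\ge10$, $0\le\alpha\le\beta$ and $\delta=\beta-\alpha$. Then
\[
\mM_4(T;\alpha,\beta)=\int_1^TP_\delta(t+\alpha)\,dt+E(T;\alpha,\beta),
\]
where
\begin{equation}\label{eq:new}
E(T;\alpha,\beta)\ll(T+\beta)^\varepsilon\br{(T+\alpha)^{1/3}(T+\beta)^{1/3}+T^{1/2}\delta^{1/3}}.
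\end{equation}
In particular,
\begin{equation}\label{eq:old}
E(T;\alpha,\beta)\ll(T+\alpha)^{2/3+\varepsilon}+(T+\alpha)^{1/2+\varepsilon}\delta^{1/3}+\delta^{1/2}.
\end{equation}
\end{thm}

\begin{rmrk}
With the bound \eqref{eq:old}, this is \cite[Theorem 1.1]{Ko}. There the diagonal term is printed as $D_\delta(t)$ instead of $D_\delta(t+\alpha)$, which is a misprint. The reduction to $\alpha=0$ made in \cite[\S3]{Ko} gives $D_\delta(t+\alpha)$, and for $\alpha=\beta=T$ the two integrals differ by $\asymp T\log^3T$.
\end{rmrk}

The proof in \cite{Ko} starts from an approximate functional equation for the product of four zeta values. It then treats the off-diagonal terms twice, for $\delta$ below and above $T^{2/3}$. Each regime needs its own asymptotic expansions of the weights and of their hypergeometric transforms, its own estimates for the three parts of the spectrum, and its own evaluation of the main term. The proof below needs neither that approximate functional equation nor any asymptotic series, and it has a single regime.

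We keep two ideas from \cite{Ko}. One is to group the zeta factors so that only the ordinary divisor function occurs, which makes Motohashi's formula \cite{Mo94} for the additive divisor problem available. The other is to bound the resulting spectral average by Cauchy's inequality and Jutila's mean square estimate. The results we quote are stated in Section \ref{sec:background}. Apart from textbook facts, all of them are also quoted in \cite{Ko}, and we use nothing that is proved there.

The use of Parseval's formula for the fourth moment goes back to Titchmarsh (see \cite[Chapter VII]{Ti}) and Atkinson \cite{At}, and Jutila \cite{Ju97} combined it with spectral theory. The same identity underlies the interpretation of Motohashi's fourth moment formula by Michel and Venkatesh \cite{MV}. What we add is that in this setting the analysis can be made uniform in the shift at almost no cost.

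\subsection{Outline of the paper}
In Section \ref{sec:ground} we show that the moment with a smooth weight $W$ is, up to a small error, twice the real part of
\[
2\pi\sum_{r\in\ZZ}\int_0^\infty V(x)x^{i\delta}e(-rx)\sum_nd(n)d(n+r)W(2\pi nx)U(2\pi(n+r)x)\,dx,
\]
where $U$ and $V$ are smooth cutoffs. Section \ref{sec:diag} evaluates the term $r=0$. In Section \ref{sec:off} we apply Motohashi's formula \emph{before} integrating over $x$, while the weight in $n$ does not oscillate. In the variable $\log x$ the phase of $x^{i\delta}$ is linear, so it does not affect the second derivative test. This is why the size of $\delta$ plays no role. The off-diagonal main term comes from one Poisson summation. Section \ref{sec:sharp} removes the smooth weight.

\subsection*{Notation}
We write $Z(t)=|\zeta(1/2+it)|^2$, $e(x)=e^{2\pi ix}$, $\sigma_z(n)=\sum_{q\mid n}q^z$ and $d=\sigma_0$. The operator $\mD$ is $\partial^2/\partial s_1\partial s_2$ at $s_1=s_2=0$, and inside $\mD[\,\cdot\,]$ the letter $s$ means $s_1+s_2$. The constants $\varepsilon>0$ and $A$ are arbitrarily small and large respectively. They may change from line to line, and implied constants may depend on them. For an interval $I$ we put $\|a\|_I=\sup_I|a|+\int_I|a'|$. This norm is submultiplicative and is preserved by monotone changes of variable.

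\section{Background}\label{sec:background}

We use the classical estimates \cite{Ti}
\begin{equation}\label{eq:zeta}
\int_0^NZ^2(t)\,dt\ll N^{1+\varepsilon},\qquad Z(t)\ll(1+|t|)^{1/3+\varepsilon},\qquad\frac1{\zeta(1+it)}\ll\min(|t|,|t|^\varepsilon),
\end{equation}
valid for $N\ge1$ and $t\in\RR$.

\subsection{Basic spectral theory}
Take orthonormal bases of Hecke eigenforms for the Maass cusp forms, and for the holomorphic cusp forms of weight $2k$, on $\mathrm{SL}_2(\ZZ)$. Write their members as
\[
\rho_j\sqrt y\sum_{n\ne0}t_j(n)K_{i\kappa_j}(2\pi|n|y)e(nx),\qquad\rho_{j,k}\sum_{n\ge1}t_{j,k}(n)n^{k-1/2}e(nz),
\]
with $t_j(1)=t_{j,k}(1)=1$. Here $\kappa_j>1$ and $k\ge6$. Put $\alpha_j=|\rho_j|^2/\cosh\pi\kappa_j$ and $\alpha_{j,k}=16\Gamma(2k)(4\pi)^{-2k-1}|\rho_{j,k}|^2$. We collect these forms and the Eisenstein series into one space $\Omega$ with a complex measure $\mu$. Each $\omega\in\Omega$ has a parameter $\nu$ and coefficients $t_\omega(r)$, as follows.
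\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\omega&\nu&t_\omega(r)&d\mu\\ \hline
(j,\pm)&\pm i\kappa_j&t_j(r)&\frac14(1\pm i/\sinh\pi\kappa_j)\,\alpha_j\\
(j,k)&k-\frac12&t_{j,k}(r)&\frac14(-1)^k\alpha_{j,k}\\
y\in\RR\setminus\{0\}&iy&r^{-iy}\sigma_{2iy}(r)&\frac1{2\pi}(1+i/\sinh\pi y)\,|\zeta(1+2iy)|^{-2}\,dy
\end{array}
\]
We have $|t_\omega(r)|\le r^{1/2}d(r)$. The function $H_\omega(s)=\sum_{r\ge1}t_\omega(r)r^{-s}$ is entire on the set $\Omega_0$ of cusp forms, and equals $\zeta(s+iy)\zeta(s-iy)$ in the last row. For $K\ge1$ and $\tau\in\RR$,
\begin{align}
\int_{\Omega_0,\,|\nu|\le K}|H_\omega(1/2)|^4\,d|\mu|&\ll K^{2+\varepsilon},\label{eq:fourth}\\
\int_{\Omega_0,\,|\nu|\le K}|H_\omega(1/2+i\tau)|^2\,d|\mu|&\ll(K^2+|\tau|^{2/3})^{1+\varepsilon}.\label{eq:second}
\end{align}
The first bound is a standard consequence of the spectral large sieve \cite[Theorem 2]{DI}; see also \cite{Mo92}. The second is due to Jutila \cite{Ju04} for Maass forms, and to Jutila and Motohashi \cite[(1.33) of the arXiv version]{JM} for holomorphic forms. It follows that
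\begin{equation}\label{eq:mean}
\int_{\Omega,\,|\nu|\le K}|H_\omega^2(1/2)H_\omega(1/2+i\tau)|\,\frac{d|\mu|}{|\nu|^{1/2}}\ll(K+|\tau|)^\varepsilon\br{K^{3/2}+K^{1/2}|\tau|^{1/3}}.
\end{equation}
Indeed, on $\Omega_0$ we apply Cauchy's inequality in dyadic ranges of $|\nu|$, while the Eisenstein series contribute $O(K^{1/2}(K+|\tau|)^{1/3+\varepsilon})$ by \eqref{eq:zeta}.

\subsection{Correlations of the divisor function}
For $x>0$ and $\re\nu\ge0$ let
\[
q_\nu(1+2x)=\frac{\Gamma^2(1/2+\nu)}{\Gamma(1+2\nu)}\,x^{-1/2-\nu}\,{}_2F_1(1/2+\nu,1/2+\nu;1+2\nu;-1/x).
\]

\begin{thm}[Motohashi \cite{Mo94}]\label{thm:moto}
Let $r\ne0$ be an integer, and let $f$ be a real smooth function with compact support in $y>\max(0,-r)$. Then
\begin{align*}
\sum_nd(n)d(n+r)f(n)={}&\int f(y)\,\mD\left[\frac{e^{2\gamma_0s}\sigma_{-1-2s}(|r|)}{\zeta(2+2s)}\,y^{s_1}(y+r)^{s_2}\right]dy\\
&+\int_\Omega\frac{t_\omega(|r|)}{|r|^{1/2}}H_\omega^2(1/2)\int f(y)\,q_\nu\br{\frac{2y+r}{|r|}}dy\,d\mu.
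\end{align*}
\end{thm}

The formula is usually written for $r>0$ in the variable $y/r$, as in \cite[\S2.4]{Ko}. The case $r<0$ follows on replacing $n$ by $n+|r|$.

\subsection{Technical lemmas}

\begin{lem}\label{lem:osc}
Let $R>0$, and let $I$ be an interval on which $R\le|v|\le2R$. Let $a$ and $\theta$ be smooth on $I$, with $\theta$ real and $|(v\partial_v)^2\theta|\ge R/2$. Then
\[
\int_Ia(v)e^{i\theta(v)}\frac{dv}{|v|}\ll\|a\|_IR^{-1/2}.
\]
If also $|v\theta'(v)|\ge R/2$ on $I$, the integral is $O(\|a\|_IR^{-1})$.
\end{lem}
\begin{proof}
For $a=1$ these are the second and first derivative tests \cite[Lemmas 4.4 and 4.2]{Ti} in the variable $\log|v|$. The general case follows by partial integration.
\end{proof}

The function $q_\nu$ is twice the Legendre function $Q_{\nu-1/2}$. Hence \cite[\S\S3.2, 3.7]{Er}
\begin{equation}\label{eq:legendre}
\big((z^2-1)q_\nu'(z)\big)'=(\nu^2-\tfrac14)q_\nu(z),\qquad q_\nu(\cosh\xi)=\int_\xi^\infty\frac{2e^{-\nu w}\,dw}{\sqrt{2\cosh w-2\cosh\xi}}.
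\end{equation}

\begin{lem}\label{lem:kernel}
Let $\re\nu\ge0$, $\nu\ne0$ and $\xi_0>0$. Then, as a function of $\xi$,
\[
\big\|e^{i\xi\im\nu}q_\nu(\cosh\xi)\big\|_{[\xi_0,\infty)}\ll(|\nu|\sinh\xi_0)^{-1/2}.
\]
\end{lem}
\begin{proof}
Let $\rho(\xi)=(\sinh\xi)^{-1/2}$. Putting $w=\xi+y$ in \eqref{eq:legendre} gives
\[
q_\nu(\cosh\xi)=e^{-\nu\xi}b(\xi),\qquad b(\xi)=\int_0^\infty e^{-\nu y}\rho(y/2)\rho(\xi+y/2)\,dy.
\]
Uniformly in $Y>0$ we have $\int_0^Ye^{-\nu y}y^{-1/2}dy\ll|\nu|^{-1/2}$, by a trivial estimate for $y\le1/|\nu|$ and partial integration beyond. The functions $y^{1/2}\rho(y/2)$, $\rho$ and $-\rho'=\frac12\rho\coth$ are positive and decreasing. So the second mean value theorem gives $b\ll|\nu|^{-1/2}\rho$ and $b'\ll|\nu|^{-1/2}|\rho'|$, whence $\|b\|_{[\xi_0,\infty)}\ll|\nu|^{-1/2}\rho(\xi_0)$. The remaining factor $e^{-\xi\re\nu}$ has norm at most $2$.
\end{proof}

\begin{lem}\label{lem:size}
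For $t>0$ and $\delta\ge0$ we have $P_\delta(t)\ll(t+t^{-1}+\delta)^\varepsilon$.
\end{lem}
\begin{proof}
Choose $\eta\in\{2\varepsilon,4\varepsilon\}$ with $|\delta-\eta|\ge\varepsilon$. On the circle $|s|=\eta$ both $L(s)/(s-i\delta)$ and $h(i\delta,s)$ are $\ll(1+\delta)^{O(\varepsilon)}$. The second function is holomorphic inside the circle, because the poles at $s=\pm i\delta$ cancel. Cauchy's formula therefore bounds $OD_\delta$, and also the sum of those residues in $D_\delta$ that lie inside the circle. If $i\delta$ lies outside, the residue there has modulus $|L(i\delta)|\ll(1+\delta)^\varepsilon$.
\end{proof}

\section{Groundwork}\label{sec:ground}

Let $T\ge1$ and $T^{2/3}\ll\Delta\le T$. By a \emph{$(T,\Delta)$-bump} we mean a real smooth function $W$ with $W^{(j)}\ll_j\Delta^{-j}$ for all $j\ge0$, supported in an interval of length $O(\Delta)$ on which $t\asymp T$. Until the end of Section \ref{sec:off} we fix such a $W$ and any $\delta\ge0$, and we put
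\[
X=T+\delta,\qquad\tilde T=\sqrt{TX}.
\]
We assume that $X$ is large. We also fix an $(X,X)$-bump $U$ such that $U(t+\delta)=1$ on the support of $W$. If $\delta\le T$, we require that $U(t)=1$ there as well.

Finally, fix a smooth function $V\colon\RR\to[0,1]$ with $V(x)=0$ for $x\le1/2$ and $V(x)+V(1/x)=1$ for $x>0$. Its Mellin transform
\[
\tilde V(z)=\int_0^\infty V(x)x^{-z-1}dx=\frac1z\int_0^\infty V'(x)x^{-z}dx\qquad(\re z>0)
\]
continues to an odd function which decays rapidly in vertical strips, and $\tilde V(z)-1/z$ is entire. Therefore
\begin{equation}\label{eq:p}
\tilde V(s-i\delta)+\tilde V(s+i\delta)=\frac{2s}{s^2+\delta^2}+2s\,p(s)
\end{equation}
with $p$ entire. By the maximum principle, $p(s)\ll(1+\delta)^{-1}$ for $|s|\le1$.

\subsection{A Mellin transform}
Put
\[
A_W(x)=\frac1{2\pi}\int W(t)Z(t)x^{-1/2-it}dt,\qquad S_W(x)=\sum_{n\ge1}d(n)W(2\pi nx)e(-nx).
\]
Let $\|\cdot\|_2$ be the norm of $L^2(1/2,\infty)$. Plancherel's theorem and \eqref{eq:zeta} give $\|A_W\|_2\ll T^{1/2+\varepsilon}$.

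\begin{lem}\label{lem:AS}
We have $\|A_W-S_W\|_2\ll T^{3/2+\varepsilon}\Delta^{-2}$.
\end{lem}
\begin{proof}
Let $F(s)=\int W(u)e^{-iu}u^{s-1}du$. Partial integration shows that $F(s)\ll_jT^{\re s}(T/|s|)^j$ in vertical strips, and that $F(1),F'(1)\ll T^{-A}$. In
\[
S_W(x)=\frac1{2\pi i}\int_{(2)}(2\pi)^{-s}\zeta^2(s)F(s)x^{-s}ds
\]
we move the contour to $\re s=1/2$. The residue at $s=1$ has norm $O(T^{-A})$.

Let $s=1/2+it$, and write $W(u)=\int\hat W(\eta)e^{-i\eta u}d\eta$, where $\hat W(\eta)\ll\Delta(1+\Delta|\eta|)^{-A}$. Inserting a factor $e^{-\lambda u}$ into the definition of $F$, we find
\[
F(s)=\lim_{\lambda\downarrow0}\int\hat W(\eta)\,\Gamma(s)(\lambda+i+i\eta)^{-s}d\eta.
\]
Since $\Gamma(s)\ll e^{-\pi|t|/2}$, the integrand is $O(|\hat W(\eta)||1+\eta|^{-1/2})$. So we may set $\lambda=0$, and the range $|\eta|>1/2$ contributes $O(\Delta^{-A})$. For $|\eta|\le1/2$ we have $(1+\eta)^{-s}=e^{-it\eta}+O(|\eta|+|t|\eta^2)$. Hence
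\[
F(s)=\Gamma(s)e^{-i\pi s/2}W(t)+O(\Delta^{-1}+|t|\Delta^{-2}).
\]
The functional equation reads $Z(t)=(2\pi)^{-s}\zeta^2(s)\Gamma(s)(e^{-i\pi s/2}+e^{i\pi s/2})$, and $\Gamma(s)e^{i\pi s/2}\ll e^{-\pi t}$ on the support of $W$. Thus, for all real $t$,
\[
(2\pi)^{-s}\zeta^2(s)F(s)-W(t)Z(t)\ll Z(t)(T+|t|)\Delta^{-2}.
\]
The range $|t|\gg T^{1+\varepsilon}$ is negligible by the decay of $F$. The lemma now follows from Plancherel's theorem and \eqref{eq:zeta}.
\end{proof}

\subsection{Reduction to divisor sums}
For $r\in\ZZ$ let
\begin{equation}\label{eq:Jr}
J_r=2\pi\int_0^\infty V(x)x^{i\delta}e(-rx)\sum_nd(n)d(n+r)W(2\pi nx)U(2\pi(n+r)x)\,dx.
\end{equation}
Only finitely many pairs $(n,r)$ contribute.

\begin{prop}\label{prop:parseval}
We have
\[
\int W(t)Z(t)Z(t+\delta)\,dt=2\re\sum_{r\in\ZZ}J_r+O\big(X^\varepsilon\tilde T\Delta^{-1/2}\big).
\]
\end{prop}
\begin{proof}
Insert the factor $U(t+\delta)=1$. By Parseval's formula, the left side equals
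\[
2\pi\int_0^\infty\overline{A_W(x)}A_U(x)x^{i\delta}dx=4\pi\re\int_0^\infty V(x)\overline{A_W(x)}A_U(x)x^{i\delta}dx.
\]
Here we wrote $1=V(x)+V(1/x)$ and used $A_W(1/x)=x\overline{A_W(x)}$, and likewise for $U$. Replacing $A_W,A_U$ by $S_W,S_U$ gives $2\re\sum J_r$. By Lemma \ref{lem:AS} for both bumps, the error is
\[
\ll\|A_W\|_2\|A_U-S_U\|_2+\|A_W-S_W\|_2\|S_U\|_2\ll X^\varepsilon\big(1+\tilde T\,T\Delta^{-2}\big).
\]
This suffices, since $T\ll\Delta^{3/2}$.
\end{proof}

\section{Diagonal term}\label{sec:diag}

The diagonal produces $D_\delta$ together with the term
\[
C_\delta(t)=\res_{s=0}\,2s\,p(s)L(s)(t/2\pi)^s,
\]
which depends on $V$ and will cancel against the off-diagonal.

\begin{prop}\label{prop:diag}
We have $2\re J_0=\int W(t)(D_\delta(t)+C_\delta(t))\,dt+O(T^{1/2})$.
\end{prop}
\begin{proof}
The substitution $t=2\pi nx$ gives
\[
J_0=\sum_{n\ll T}\frac{d^2(n)}n\int W(t)U(t)V\br{\frac t{2\pi n}}\br{\frac t{2\pi n}}^{i\delta}dt.
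\]
We may delete $U(t)$ at a cost $O(T^\varepsilon)$. Indeed, $U(t)=1$ if $\delta\le T$, and otherwise each integral is $O(1)$ by partial integration, with or without $U$. Mellin inversion now gives
\[
J_0=\frac1{2\pi i}\int_{(1)}L(s)\tilde V(s-i\delta)\int W(t)\br{\frac t{2\pi}}^sdt\,ds+O(T^\varepsilon).
\]
Move the contour to $\re s=-1/2$. There $L(s)\ll|s|$ by \eqref{eq:zeta}, and the inner integral is $O(T^{1/2}/|s|)$, so the new line contributes $O(T^{1/2})$. In the residues at $0$ and $i\delta$, split $\tilde V(z)$ into $1/z$ and the entire function $\tilde V(z)-1/z$. On taking twice the real part, the first gives $D_\delta$, and the second gives $C_\delta$ by \eqref{eq:p}.
\end{proof}

\section{Off-diagonal term}\label{sec:off}

Apply Theorem \ref{thm:moto} to the inner sum in \eqref{eq:Jr}, with $f(y)=W(2\pi xy)U(2\pi x(y+r))$. This gives
\[
\sum_{r\ne0}J_r=M+\mE,
\]
where $M$ comes from the main term and $\mE$ from the integral over $\Omega$. In both we use the variables $u=2\pi xy$ and $v=2\pi rx$, so that $f(y)=W(u)U(u+v)$ and $2\pi\,dx\,dy=du\,dv/|v|$. On the support, $u\asymp T$, $u+v\asymp X$ and $|v|\le cX$ for some constant $c\ge2$.

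\subsection{The integral weight}
The spectral parameter enters $\mE$ through
\[
\Phi(z,\nu)=\iint W(u)U(u+v)\,q_\nu\br{\frac{2u+v}{|v|}}\left|\frac v{2\pi}\right|^ze^{-iv}\,du\,\frac{dv}{|v|}.
\]
Define $\xi>0$ by $\cosh\xi=(2u+v)/|v|$. For both signs of $v$,
\begin{equation}\label{eq:xi}
\sinh\xi=\frac{2\sqrt{u(u+v)}}{|v|}\asymp\frac{\tilde T}{|v|},\qquad v\,\partial_v\xi=-\sqrt{\frac u{u+v}}.
\end{equation}
By Lemma \ref{lem:kernel} the kernel $q_\nu$ is $O(|v|^{1/2}(\tilde T|\nu|)^{-1/2})$. In particular $\Phi$ is holomorphic for $\re z>-1/2$.

\begin{lem}\label{lem:Phi}
Let $K=X^\varepsilon\tilde T/\Delta$, $\re\nu\ge0$ and $\nu\ne0$.
\begin{enumerate}
\item[(i)] If $|\nu|>K$ and $0\le\re z\le2$, then $\Phi(z,\nu)\ll(X|\nu|)^{-A}$.
\item[(ii)] If $|\nu|\le K$ and $\tau\in\RR$, then $\Phi(i\tau,\nu)\ll X^\varepsilon\Delta(\tilde T|\nu|)^{-1/2}$.
\item[(iii)] If $|\nu|\le K$ and $-K\le\tau\le K$, then $\Phi(1/2+i\tau,\nu)\ll X^\varepsilon K^{1/2}\Delta(\tilde T|\nu|)^{-1/2}$.
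\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:legendre}, the kernel is an eigenfunction of $\partial_u\,u(u+v)\,\partial_u$ with eigenvalue $\nu^2-1/4$. Applying this operator $j$ times to $W(u)U(u+v)$ gives $O_j((\tilde T/\Delta)^{2j})$. So for $|\nu|>K$, partial integration in $u$ gains a factor $O_j((\tilde T/(\Delta|\nu|))^{2j})$ over the trivial bound. This proves (i).

Now let $|\nu|\le K$, $\kappa=\im\nu$ and $z=\sigma+i\tau$ with $\sigma\in\{0,1/2\}$. Fix $u$, and consider the integral over $v$. The range $|v|\le1$ contributes $O((\tilde T|\nu|)^{-1/2})$. Split the rest into $O(\log X)$ intervals $I$ on which $R\le|v|\le2R$ and $u+v\asymp X$. Up to a bounded constant, the integrand on $I$ is $a(v)e^{i\theta(v)}/|v|$, where
\[
a(v)=U(u+v)|v|^\sigma e^{i\kappa\xi}q_\nu(\cosh\xi),\qquad\theta(v)=\tau\log|v|-v-\kappa\xi.
\]
By \eqref{eq:xi}, $\xi$ is monotone on $I$, so Lemma \ref{lem:kernel} gives $\|a\|_I\ll R^{\sigma+1/2}(\tilde T|\nu|)^{-1/2}$. Moreover,
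\[
v\theta'(v)=\tau-v+\kappa\sqrt{\frac u{u+v}},\qquad(v\partial_v)^2\theta=-v\br{1+\frac{\kappa u^{1/2}}{2(u+v)^{3/2}}}.
\]
The last expression does not involve $\tau$, and it equals $-v(1+o(1))$ because $K\ll X^{1/2+\varepsilon}$. By Lemma \ref{lem:osc}, the interval $I$ contributes $O(R^\sigma(\tilde T|\nu|)^{-1/2})$. Integrating trivially over $u$, we obtain (ii).

The same bound suffices in (iii) when $R\ll K$. There $v\theta'(v)=-v+O(K)$, so when $R/K$ exceeds a large constant, the second part of Lemma \ref{lem:osc} saves a further $R^{1/2}$. This proves (iii).
\end{proof}

\subsection{The spectral contribution}

\begin{prop}\label{prop:spec}
We have $\mE\ll X^\varepsilon(\tilde T\Delta^{-1/2}+\Delta^{1/2}\delta^{1/3})$.
\end{prop}
\begin{proof}
Since $x=|v|/(2\pi|r|)\le cX/2$ on the support, we may replace $V(x)x^{i\delta}$ by
\[
\br{V(x)-V\br{\frac x{cX}}}x^{i\delta}=\frac1{2\pi i}\int_{(2)}G(z-i\delta)x^zdz,\qquad G(z)=\big(1-(cX)^{-z}\big)\tilde V(z).
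\]
The function $G$ is entire, and $G(z)\ll X^\varepsilon(1+|z|)^{-A}$ for $0\le\re z\le2$. The two signs of $r$ give the two signs of $v$. Summing over $|r|$, we obtain
\[
\mE=\int_\Omega H_\omega^2(1/2)\,\frac1{2\pi i}\int_{(2)}H_\omega(1/2+z)G(z-i\delta)\Phi(z,\nu)\,dz\,d\mu.
\]
The interchanges are justified by the rapid decay of the $u$-integral in $\nu$, shown in the proof of Lemma \ref{lem:Phi}(i). By that lemma, \eqref{eq:zeta} and \eqref{eq:second}, the range $|\nu|>K$ contributes $O(1)$.

For $|\nu|\le K$ move the contour to $\re z=0$. By Lemma \ref{lem:Phi}(ii), \eqref{eq:mean} and the decay of $G$, the new line contributes
\begin{equation}\label{eq:line}
\ll X^\varepsilon\Delta\tilde T^{-1/2}\br{K^{3/2}+K^{1/2}\delta^{1/3}}\ll X^\varepsilon\br{\tilde T\Delta^{-1/2}+\Delta^{1/2}\delta^{1/3}}.
\end{equation}
We cross poles only for the Eisenstein series, where $H_\omega(1/2+z)$ has residue $\zeta(1\pm2iy)$ at $z=1/2\pm iy$. By Lemma \ref{lem:Phi}(iii) and \eqref{eq:zeta}, these poles contribute
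\[
\ll X^\varepsilon\Delta\tilde T^{-1/2}K^{1/2}\int_0^K\frac{Z^2(y)(1+1/y)}{|\zeta(1+2iy)|}\frac{dy}{y^{1/2}}\ll X^\varepsilon\Delta\tilde T^{-1/2}K,
\]
which is absorbed by \eqref{eq:line}.
\end{proof}

\subsection{The main term}

\begin{prop}\label{prop:main}
We have $2\re M=\int W(t)(OD_\delta(t)-C_\delta(t))\,dt+O(X^\varepsilon T^{1/2})$.
\end{prop}
\begin{proof}
Put $\phi(w)=U(w)w^{s_2}$, extended by zero to $w\le0$. With $v=2\pi rx$ as before,
\[
M=\int W(u)\,\mD\bigg[\frac{e^{2\gamma_0s}u^{s_1}}{(2\pi)^s\zeta(2+2s)}\sum_{r\ne0}\sigma_{-1-2s}(|r|)\int_0^\infty V(x)x^{i\delta-s-1}e(-rx)\phi(u+v)\,dx\bigg]du.
\]
We estimate errors inside $\mD$ by Cauchy's formula on $|s_1|=|s_2|=\varepsilon$.

We first replace $\phi(u+v)$ by its value $\phi(u+\delta)=(u+\delta)^{s_2}$ at the stationary point. Write $\phi(u+v)-\phi(u+\delta)=(v-\delta)\psi(v)$. Then $\psi^{(j)}(v)\ll_jX^\varepsilon(X+|v|)^{-1-j}$. This follows from Taylor's formula if $|v|\le cX$, and from $\phi(u+v)=0$ otherwise. Since
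\[
(v-\delta)x^{i\delta-1}e(-rx)=i\,\partial_x\big(x^{i\delta}e(-rx)\big),
\]
the error in the $x$-integral is
\[
-i\int_0^\infty a(x)x^{i\delta}e(-rx)\frac{dx}x,\qquad a(x)=x\,\partial_x\big(V(x)x^{-s}\psi(2\pi rx)\big).
\]
Both $a$ and $xa'$ are $O((X+|v|)^{-1+\varepsilon})$, and they vanish for $|v|\le|r|$. Lemma \ref{lem:osc} with $\theta=\delta\log|v|-v$, summed over dyadic intervals, bounds the error by $O(|r|^{-1/2}(X+|r|)^{-1+\varepsilon})$. Its total contribution to $M$ is $O(\Delta X^{-1/2+\varepsilon})$, which is acceptable.

The sum over $r$ has now become $(u+\delta)^{s_2}B(s)$, where
\[
B(s)=\sum_{r\ne0}\sigma_{-1-2s}(|r|)\int_0^\infty V(x)x^{i\delta-s-1}e(-rx)\,dx.
\]
Two partial integrations show that the improper integrals and the sum converge, and that $B$ is holomorphic near $0$. So it is enough to compute $B(s)$ for small real $s>0$. Write $r=ql$, with $q$ the divisor counted by $\sigma_{-1-2s}$. Poisson summation in $l$, with the term $l=0$ subtracted, gives
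\[
B(s)=\sum_{m,q\ge1}\frac{V(m/q)(m/q)^{i\delta}}{(mq)^{1+s}}-\zeta(1+2s)\tilde V(s-i\delta).
\]
Add the complex conjugate, and in it exchange $m$ and $q$. Since $V(m/q)+V(q/m)=1$, we obtain from \eqref{eq:p} that
\[
2\re B(s)=\zeta(1+s+i\delta)\zeta(1+s-i\delta)-\frac{2s\zeta(1+2s)}{s^2+\delta^2}-2s\zeta(1+2s)p(s).
\]
Thus, up to the error above, $2\re M$ is the integral against $W(u)$ of
\[
OD_\delta(u)-\mD\left[\frac{e^{2\gamma_0s}\,2s\zeta(1+2s)}{\zeta(2+2s)}\,p(s)\br{\frac u{2\pi}}^s\br{1+\frac\delta u}^{s_2}\right].
\]
The last factor is $1+O(\delta/T)$ and $p(s)\ll(1+\delta)^{-1}$, so deleting this factor costs $O(T^{-1+\varepsilon})$ for each $u$. What remains in the brackets is a function $g(s)$ of $s$ alone, and $\mD[g]=\res_{s=0}2g(s)/s^3$. Finally, $\log(s\zeta(1+s))=\gamma_0s+bs^2+O(s^3)$ for some constant $b$, so
\[
e^{2\gamma_0s}\,2s\zeta(1+2s)=\exp(4\gamma_0s+4bs^2)+O(s^3)=s^4\zeta^4(1+s)+O(s^3).
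\]
Hence $\mD[g]=C_\delta(u)$.
\end{proof}

Propositions \ref{prop:parseval}, \ref{prop:diag}, \ref{prop:spec} and \ref{prop:main}, together with $T^{1/2}\le\tilde T\Delta^{-1/2}$, prove the following theorem for large $X$. For bounded $X$ it follows from Lemma \ref{lem:size}.

\begin{thm}\label{thm:smooth}
Let $T\ge1$, $T^{2/3}\ll\Delta\le T$ and $\delta\ge0$. For every $(T,\Delta)$-bump $W$,
\[
\int W(t)\big(Z(t)Z(t+\delta)-P_\delta(t)\big)dt\ll(T+\delta)^\varepsilon\br{\sqrt{\frac{T(T+\delta)}\Delta}+\Delta^{1/2}\delta^{1/3}}.
\]
\end{thm}

\section{Removing the weight}\label{sec:sharp}

The case $\delta=0$ of Theorem \ref{thm:smooth} recovers a bound of Iwaniec \cite{Iw}: for $N\ge1$ and any interval $I\subset[0,N]$,
\begin{equation}\label{eq:short}
\int_IZ^2(t)\,dt\ll N^\varepsilon(|I|+N^{2/3}).
\end{equation}
Indeed, it suffices to treat $[t_0,t_0+N^{2/3}]$ with $0\le t_0\le N$. If $t_0\le2N^{2/3}$, use \eqref{eq:zeta}. Otherwise majorise the indicator function by a $(t_0,N^{2/3})$-bump, and apply Theorem \ref{thm:smooth} and Lemma \ref{lem:size}.

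\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T_\alpha=T+\alpha$, $T_\beta=T+\beta$ and $\Delta_j=2^j(T_\alpha T_\beta)^{1/3}$, so that $T_\alpha^{2/3}\le\Delta_0\le T_\beta^{2/3}$. By Lemma \ref{lem:size},
\[
E(T;\alpha,\beta)=\int_\alpha^{T_\alpha}\big(Z(t)Z(t+\delta)-P_\delta(t)\big)dt+O(T_\beta^\varepsilon).
\]
The function $V_0(x)=V(x)-V(x/2)$ is supported in $[1/2,4]$, and
\begin{equation}\label{eq:partition}
V\br{\frac{t-\alpha}{\Delta_0}}V\br{\frac{T_\alpha-t}{\Delta_0}}=\sum_{j,l\ge0}V_0\br{\frac{t-\alpha}{\Delta_j}}V_0\br{\frac{T_\alpha-t}{\Delta_l}}.
\end{equation}
Only the $O(\log^2T)$ terms with $\Delta_j,\Delta_l\le2T$ can be non-zero, and each is an $(\alpha+\Delta_j,\min(\Delta_j,\Delta_l))$-bump. By Theorem \ref{thm:smooth}, their total contribution is
\[
\ll T_\beta^\varepsilon\br{\sqrt{T_\alpha T_\beta/\Delta_0}+T^{1/2}\delta^{1/3}}=T_\beta^\varepsilon\br{\Delta_0+T^{1/2}\delta^{1/3}}.
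\]

The function \eqref{eq:partition} differs from the indicator function of $[\alpha,T_\alpha]$ by at most $1$, and only on two subintervals of length $\ell=\min(T,2\Delta_0)$. On these, $P_\delta$ contributes $O(T_\beta^\varepsilon\Delta_0)$. By Cauchy's inequality and \eqref{eq:short}, the product $Z(t)Z(t+\delta)$ contributes
\[
\ll T_\beta^\varepsilon\big(\ell^{1/2}+T_\alpha^{1/3}\big)T_\beta^{1/3}\ll T_\beta^\varepsilon\big(\Delta_0+\ell^{1/2}T_\alpha^{1/3}+\ell^{1/2}\delta^{1/3}\big)\ll T_\beta^\varepsilon\big(\Delta_0+T^{1/2}\delta^{1/3}\big).
\]
This proves \eqref{eq:new}.

The right side of \eqref{eq:new} is $\ll T_\beta^\varepsilon(T_\alpha^{2/3}+T_\alpha^{1/2}\delta^{1/3})$. If $\delta\le T_\alpha^6$, then $T_\beta^\varepsilon\ll T_\alpha^{6\varepsilon}$. If $\delta>T_\alpha^6$, the whole expression is $\ll\delta^{5/12+\varepsilon}\ll\delta^{1/2}$. In both cases \eqref{eq:old} follows.
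\end{proof}

\end{document}
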